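\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{{\bf P}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\KK}{{\bf K}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\tM}{\tilde M}
\newcommand{\pt}{[pt]}
\newcommand{\head}[1]{\medskip\noindent{\bf #1:}}
\newcommand{\done}{\hfill$\Box$\medskip}
\begin{document}

\begin{center}
{\bf\large Gromov-Witten Invariants of Point Blow-ups and Uniruledness}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{130mm}
\begin{center}{\bf Abstract}\end{center}
Hu conjectured that blowing up a point preserves the Gromov-Witten invariants of pulled-back classes in every genus. This is known to be false in general. We prove it for every non-uniruled projective manifold. Conversely, we show that the descendant form of the conjecture fails for every uniruled projective manifold of dimension at least four. In dimensions four and five no descendants are needed.
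\end{minipage}
\end{center}

\section{Introduction}

Blowing up a point is the simplest birational operation, and it is natural to ask which Gromov-Witten invariants survive it. Gathmann \cite{Ga} showed that the genus zero invariants of a convex variety do. Hu \cite[Theorems 1.2, 1.3]{H} proved this for all compact symplectic manifolds when the genus is at most one or the real dimension is at most six, and conjectured it in every genus and dimension. Further all-genus formulas in real dimension six, with descendants of classes of positive degree, were found by He-Hu-Ke-Qi \cite{HHKQ}. For other centers in genus zero, see \cite{La}, \cite{CD}, \cite{I}.

Recently Lee and Yun \cite{LY} disproved Hu's conjecture by an example of complex dimension five. This leaves the question of which manifolds satisfy the formula. We show that for projective manifolds the answer is governed by uniruledness.

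From now on $M$ is a connected complex projective manifold of complex dimension $n\geq4$, and $p:\tM\to M$ is its blow-up at a point $P_0$. We write $E$ for the exceptional divisor, $e$ for the class of a line in $E$, and $p^!A=PD\,p^*PD(A)$ for $A\in H_2(M,{\bf Z})$. The formula in question is
$$
\Psi^M_{(A,g)}(\tau_{d_1}\alpha_1,\ldots,\tau_{d_m}\alpha_m)
=\Psi^{\tM}_{(p^!A,g)}(\tau_{d_1}p^*\alpha_1,\ldots,\tau_{d_m}p^*\alpha_m).
\eqno(1.1)
$$
As in \cite{HHKQ}, we take $A\neq0$ and $\alpha_i\in H^{>0}(M,\QQ)$. Hu's conjecture is the {\em primary} case $d_1=\cdots=d_m=0$. There the condition on $\alpha_i$ costs nothing, while the condition $A\ne0$ is needed already for threefolds \cite{LY}. Put
$$
g_4=3,\qquad g_n=2\ \ (n\geq5),\qquad w_n=(n-3)(g_n-1)=\max(2,n-3).
$$

\head{Theorem 1.1} The following are equivalent.
\begin{enumerate}
\item[(a)] $M$ is not uniruled.
\item[(b)] Formula (1.1) holds for all genera, classes and insertions.
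\item[(c)] Formula (1.1) holds for all one-point invariants of genus $g_n$.
\end{enumerate}

In particular, Hu's conjecture is true for all non-uniruled projective manifolds, and property (b) is a birational invariant. When $K_M$ is nef, (b) is a dimension count. In general a stable map through $P_0$ may contain components of negative canonical degree, and the count fails. We get around this on a suitable birational model. The argument gives a result for every $M$.

\head{Theorem 1.2} Let $L$ be a nef $\QQ$-divisor such that $K_M+L$ is pseudo-effective. If $A\neq0$ and $L\cdot A<w_n$, then (1.1) holds in every genus.

If $M$ is not uniruled and $A\neq0$, then (1.1) holds in every genus for arbitrary $\alpha_i\in H^*(M,\QQ)$, and all invariants of $\tM$ in the classes $p^!A-je$, $j\neq0$, vanish.

\medskip
For the converse we study the first correction to (1.1). Let $\gamma=\sum t_{d,a}\tau_d\phi_a$, where $\{\phi_a\}$ is a homogeneous basis of $H^{>0}(M,\QQ)$ and $t_{d,a}$ is a variable of the same parity as $\phi_a$. For $w\geq2$ define the genus zero series
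$$
x_w=\sum_{A\neq0}\sum_{m\geq0}\frac{Q^A}{m!}\,\Psi^M_{(A,0)}(\tau_{w-2}\pt,\gamma^m).
$$

\head{Theorem 1.3} Formula (1.1) holds for $g<g_n$. There is a polynomial ${\mathcal P}_n$ depending only on $n$, homogeneous of weight $w_n$ when $x_w$ has weight $w$, such that
$$
\sum_{A\neq0}\sum_{m\geq0}\frac{Q^A}{m!}
\Big(\Psi^{\tM}_{(p^!A,g_n)}((p^*\gamma)^m)-\Psi^M_{(A,g_n)}(\gamma^m)\Big)
={\mathcal P}_n(x_2,\ldots,x_{w_n}).
\eqno(1.2)
$$
The coefficient $C_n$ of $x_{w_n}$ in ${\mathcal P}_n$ is never zero. With $N=n-1$, it is
$$
C_4=\frac{67}{2903040},\qquad
C_n=-\frac{(N-3)(5N^4-39N^3+82N^2-12N-168)}{138240}\quad(n\geq5).
$$

For large $n$ the terms of ${\mathcal P}_n$ could cancel on a particular $M$. We will show that such a cancellation forces the quantum period of $M$ to be an exponential times a polynomial. For uniruled $M$ this is excluded by looking at denominators. When the minimal rational curves have large enough Chern number there is nothing to cancel, and a primary insertion suffices.

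\head{Theorem 1.4} Let $M$ be uniruled and $H$ very ample. Let $A$ be the class of a free rational curve of minimal $H$-degree, and suppose $c_1(A)\geq n-3$. Then
$$
\Psi^M_{(A,g_n)}(H^j)\neq\Psi^{\tM}_{(p^!A,g_n)}(p^*H^j),\qquad j=c_1(A)+1-w_n.
$$
Consequently, for $n=4,5$, Hu's conjecture in its primary form holds for $M$ if and only if $M$ is not uniruled.

\medskip
The product of $\PP^{w_n-1}$ with an abelian variety, with $L=-K_M$, now shows that the bound in Theorem 1.2 is sharp for every $n$.

We do not know whether, for $n\geq6$, every uniruled $M$ violates the primary formula in some genus. The descendant cannot be dropped from (c); see Remark 5.3. Our proofs use projectivity, and we make no claim about general symplectic manifolds.

Several of the methods have earlier sources. Comparing $M$ and $\tM$ through the pair $(\tM,E)$ is Hu's method \cite{H}, and evaluating universal coefficients on projective space follows \cite{HHKQ}. Lemma 3.1 adapts the triangularity argument of Maulik-Pandharipande \cite{MP}, which Hu-Li-Ruan \cite{HLR} used to carry a point constraint through blow-ups. Lemma 5.1 extends the Koll\'ar-Ruan nonvanishing argument (see \cite{HLR}) beyond minimal curves. A boundary dimension count of the same kind is used for two-point descendants in \cite{PD}.

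Theorem 1.2 is proved in Section 3, Theorem 1.3 in Section 4, and Theorems 1.1 and 1.4 in Section 5.

\section{Preliminary Results}

\subsection{Relative Invariants and the Degeneration Formula}

Let $X$ be a projective manifold and $F\subset X$ a smooth divisor, possibly empty or disconnected. An {\em invariant of $(X,F)$} means a relative Gromov-Witten invariant with connected domain. It is specified by a genus, a class $B$, absolute insertions $\tau_d\alpha$, and {\em ends} $(\mu_i,\delta_i)$. Here $\mu_i\geq1$ is a contact order and $\delta_i$ is a homogeneous cohomology class on a component of $F$. The contact orders along each component add up to its intersection number with $B$. A nonzero invariant with an end therefore has nonzero effective class.

Let $S\subset X$ be a connected submanifold disjoint from $F$. By {\em cutting along $S$} we mean the deformation to the normal cone. Its special fiber is the union of $X^-={\rm Bl}_SX$ and $X^+=\PP(N_S\oplus{\mathcal O})$ along $Z=\PP(N_S)$. The degeneration formula \cite{LR}, \cite{Li}, with $F$ carried along as in \cite{MP}, writes an invariant of $(X,F)$ of genus $g$ and class $B$ as a finite sum over connected bipartite graphs:
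\begin{enumerate}
\item[(1)] A minus vertex carries an invariant of $(X^-,F\cup Z)$, and a plus vertex carries an invariant of $(X^+,Z)$.
\item[(2)] An edge joins two ends on $Z$ with the same contact order. Their classes run over dual bases of $H^*(Z)$.
\item[(3)] The genera of the vertices and the first Betti number of the graph add up to $g$. The classes of the vertices, pushed forward to $X$, add up to $B$.
\item[(4)] The ends on $F$ are distributed among the minus vertices, and the absolute insertions among all vertices.
\end{enumerate}
A graph contributes the product of its vertex invariants and of the contact orders of its edges, divided by its symmetry factor, with the Koszul sign. An insertion is normally pulled back to both $X^+$ and $X^-$. An insertion $\iota_*\delta$ with $\delta\in H^*(S)$ may instead be placed on the zero section $S\subset X^+$, and taken to be zero on $X^-$.

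\subsection{Weights}

Let $h$ be the hyperplane class of $E\cong\PP^{n-1}$. We give an end $(\mu,h^k)$ on $E$ the {\em weight}
$$
n(\mu-1)+k+2\ \geq\ 2.
$$
The weight of an invariant is the sum of the weights of its ends on $E$.

\head{Lemma 2.1} A nonzero invariant of $(\tM,E)$ of weight $w>0$ and class $B$ satisfies $w\leq c_1(A)$, where $A=p_*B$.

\head{Proof} Let the ends be $(\mu_i,h^{k_i})$, $1\leq i\leq\ell$. The virtual class is pulled back from the moduli space without absolute marked points, and so are the classes at the ends. Hence $\sum k_i$ is at most the virtual dimension of that space, which is
$$
(n-3)(1-g)+c_1(A)-n\sum\mu_i+\ell.
$$
This says that $c_1(A)\geq w+(n-3)(g+\ell-1)$. \done

We will cut $M$ along $P_0$ and $\tM$ along $E$. In both cases the minus side is $(\tM,E)$. The plus side is $\PP^n$ in the first case and its one-point blow-up $\tilde\PP^n$ in the second, relative to the hyperplane at infinity. Classes in $H^{>0}(M)$ pull back to zero on the plus side.

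For a plus vertex $v$, let $g_v$ be its genus and $w_v$ the total weight of the minus ends joined to it. Let $j_v$ be the intersection number of its class with the exceptional divisor of $\tilde\PP^n$, and put $j_v=0$ in the case of $\PP^n$. For an invariant of $\tM$ of class $p^!A$ we have $\sum_vj_v=E\cdot p^!A=0$.

\head{Lemma 2.2} In a nonzero term, a plus vertex without absolute insertions satisfies
$$
w_v=(n-3)(g_v-1)+(n-1)j_v. \eqno(2.1)
$$
A genus zero vertex in $\PP^n$ whose only absolute insertion is $\tau_{w-2}\pt$ satisfies $w_v=w$.

\head{Proof} Let $v$ be joined to the ends $(\mu_i,h^{k_i})$, $1\leq i\leq\ell$. Its virtual dimension is $(n-3)(1-g_v)+n\sum\mu_i-(n-1)j_v+\ell$, and this must equal $\sum(n-1-k_i)$. The insertion $\tau_{w-2}\pt$ adds $1$ to the first number and $n+w-2$ to the second. \done

If $A\neq0$, every graph has a minus vertex. So every plus vertex has an edge, and $w_v\geq2$. There is only one graph without plus vertices, which we call the {\em trivial graph}. It contributes equally to the two sides of (1.1).

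\subsection{Free Rational Curves}

A nonconstant map $f:\PP^1\to M$ is {\em free} if $f^*T_M$ is globally generated. Its Chern number is then at least $2$. We use the following facts \cite[II.3, II.7, IV.1]{K}. The manifold $M$ is uniruled if and only if it has a free curve. The non-free rational curves of bounded degree lie in a proper closed subset of $M$. A free curve deforms to a free curve through a general point. Finitely many free curves through a common point can be joined and smoothed to a free curve whose class is the sum of their classes.

\subsection{Hodge Integrals}

On $\Mb_{g,m}$ put $\Lambda(u)=u^g-\lambda_1u^{g-1}+\cdots+(-1)^g\lambda_g$. Mumford's relation is $\Lambda(u)\Lambda(-u)=(-u^2)^g$. We need the following standard values; see \cite{F}, \cite{FP1}. On $\Mb_{1,1}$, both $\psi_1$ and $\lambda_1$ have degree $1/24$. In genus two,
$$
\begin{array}{c|c|l}
\xi&5760\int_{\Mb_{2,1}}\frac{\xi}{1-\psi_1}&5760\int_{\Mb_{2,2}}\frac{\xi}{(1-\psi_1)(1-s\psi_2)}\\[3pt]\hline
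1&5&T_0=5+15s+29s^2+29s^3+15s^4+5s^5\\
\lambda_1&12&T_1=12+36s+50s^2+36s^3+12s^4\\
\lambda_2&7&T_2=7(1+s)^3\\
\lambda_1\lambda_2&2&T_3=2+6s+2s^2
\end{array}
$$
In genus three, the values of $2903040\int_{\Mb_{3,1}}\xi/(1-\psi_1)$ are
$$
\begin{array}{c|cccccccc}
\xi&1&\lambda_1&\lambda_2&\lambda_3&\lambda_1\lambda_2&\lambda_1\lambda_3&\lambda_2\lambda_3&\lambda_1\lambda_2\lambda_3\\\hline
&35&147&205&93&345&82&24&8
\end{array}
$$
Finally, Dijkgraaf's two-point formula (see \cite{FP2}) is
$$
1+\sum_{g\geq1}\hbar^g\int_{\Mb_{g,2}}\frac{x+y}{(1-x\psi_1)(1-y\psi_2)}
=e^{\hbar(x^3+y^3)/24}\sum_{k\geq0}\frac{k!}{(2k+1)!}\Big(\frac{\hbar xy(x+y)}2\Big)^k.
\eqno(2.2)
$$

\section{Blow-up of a non-uniruled manifold}

Fix a nef $\QQ$-divisor $L$ on $M$. Let $X\to\tM$ be a birational morphism from a projective manifold which is an isomorphism over a neighborhood of $E$. We write $L$ also for its pullback to $X$. Let $D\subset X$ be either empty or a connected smooth divisor disjoint from $E$. We call an invariant of $(X,E\cup D)$ of class $B$ {\em heavy} if it is nonzero and its weight exceeds $L\cdot B$.

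Suppose that an invariant of $(X,E)$ of weight $w>L\cdot B$ is cut along a submanifold disjoint from $E$. The weights of the minus vertices add up to $w$. Since $L$ is nef, their $L$-degrees add up to at most $L\cdot B$. Therefore
$$
\mbox{every nonzero term has a heavy minus vertex.}\eqno(3.1)
$$
Below, $\deg$ is the degree with respect to a fixed ample divisor on $X$.

\head{Lemma 3.1} If $(X,E\cup D)$ has a heavy invariant of degree $d$, then $(X,E)$ has a heavy invariant of degree at most $d$.

\head{Proof} Call an end $(\nu,\delta)$ on $D$ trivial if $\nu=1$ and $\delta\in H^0(D)$. Let $R$ be a heavy invariant of $(X,E\cup D)$ with class $B$, genus $g$ and $m$ absolute insertions. Let $(\nu_i,\delta_i)$, $1\leq i\leq\ell$, be its ends on $D$, of which exactly the first $r$ are nontrivial. Choose $R$ so that
$$
(\deg B,\ g,\ m,\ -\ell,\ r)
$$
is lexicographically minimal. This is possible because there are finitely many effective classes of each degree.

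Let $R_0$ be the invariant of $(X,E)$ with the same class, genus, absolute insertions and ends on $E$ as $R$, and with the further insertions $\tau_{\nu_i-1}(\iota_*\delta_i)$, $1\leq i\leq r$. We will show that $R_0\ne0$. Cut along $D$, placing the new insertions on the zero section of $X^+$.

By (3.1), a nonzero term has a heavy minus vertex $R'$. By minimality, $R'$ has class $B$, genus $g$, and all $m$ of the old insertions. The classes of the other vertices thus push forward to zero, so there is no other minus vertex. Each plus vertex has genus zero and one edge, and its class is a multiple $\nu'$ of the fiber of $X^+\to D$.

Consider a plus vertex carrying the new insertions indexed by $I\subset\{1,\ldots,r\}$. Its moduli space has relative virtual dimension $\nu'-1+|I|$ over $D$. The integrand consists of classes pulled back from $D$ and a class of complex degree $\sum_{i\in I}\nu_i$. Pushing forward to $D$, we see that
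$$
\nu'-1\leq\sum_{i\in I}(\nu_i-1).\eqno(3.2)
$$
Let $\ell'$ be the number of ends of $R'$ on $D$. Summing (3.2) gives $D\cdot B-\ell'\leq D\cdot B-\ell$. By minimality $\ell'=\ell$, and (3.2) is an equality at every plus vertex. The vertex therefore supplies $R'$ with an end whose class is a constant multiple of $\prod_{i\in I}\delta_i$. This end is trivial if $I$ is empty. By the minimality of $r$, at least $r$ of the sets $I$ are nonempty, so each of them has one element.

For $I=\emptyset$ the constant is $1$. For $I=\{i\}$ it is the genus zero invariant of $(\PP^1,\infty)$ with one end of order $\nu_i$ and the insertion $\tau_{\nu_i-1}\pt$, which equals $1/\nu_i!$ \cite{OP}. So only one graph can contribute, and $R_0$ is a nonzero multiple of $R$. \done

\head{Proposition 3.2} If $K_M+L$ is pseudo-effective, then $(\tM,E)$ has no heavy invariant.

\head{Proof} Suppose that it has one. The invariant stays heavy if we add a small ample $\QQ$-divisor to $L$. We may thus assume that $K_M+L$ is big, hence $\QQ$-linearly equivalent to an effective $\QQ$-divisor $\Gamma$. By deformation invariance we may also assume $P_0\notin{\rm Supp}\,\Gamma$.

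By embedded resolution there is a composition $\sigma:M'\to M$ of blow-ups, with connected smooth centers lying over ${\rm Supp}\,\Gamma$, such that all components of
$$
\Gamma'=\sigma^*\Gamma+K_{M'/M}\ \sim_{\QQ}\ K_{M'}+\sigma^*L
$$
are smooth. The divisor $\Gamma'$ is effective and avoids $P_0$. Perform the same blow-ups on $\tM$. At each step, cut along the center. By (3.1), the blown-up manifold has a heavy invariant relative to $E$ and the new exceptional divisor. By Lemma 3.1, it has one relative to $E$ alone. Hence $(X,E)$ has a heavy invariant, where $X={\rm Bl}_{P_0}M'$.

Choose one of minimal degree, with class $B$ and weight $w$. Let $D$ be any component of $\Gamma'$, and cut along $D$. By (3.1), $(X,E\cup D)$ has a heavy invariant of a class $B'$ such that $B-B'$ is effective or zero. Lemma 3.1 and minimality give $\deg B'\geq\deg B$, so $B'=B$. Thus $D\cdot B$ is a sum of contact orders, and $D\cdot B\geq0$.

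This holds for every component, so $\Gamma'\cdot B\geq0$. If $A'\in H_2(M')$ is the image of $B$, we obtain $c_1(A')\leq L\cdot B<w$. This contradicts Lemma 2.1 for $M'$. \done

\head{Proof of Theorem 1.2} Cut $M$ along $P_0$ and $\tM$ along $E$. Suppose that a nontrivial graph contributes to either side of (1.1), and let $w$ be the total weight of its minus vertices. Summing (2.1) gives
$$
w=(n-3)\sum_v(g_v-1),
$$
the sum being over the plus vertices. So $w$ is a multiple of $n-3$ and is at least $2$, whence $w\geq w_n$. On the other hand, Proposition 3.2, applied to each minus vertex, gives $w\leq L\cdot A<w_n$. Hence only the trivial graph contributes, and (1.1) follows.

If $M$ is not uniruled, then $K_M$ is pseudo-effective by \cite{BDPP}, and we may take $L=0$. By Proposition 3.2, every invariant of $(\tM,E)$ with an end vanishes. For $A\neq0$ only a graph consisting of one minus vertex can then contribute, whatever the insertions are. This proves (1.1). The class of such a graph has intersection number zero with $E$, which proves the last assertion. \done

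\section{The first correction term}

\head{Proof of Theorem 1.3} We first prove (1.2), and then compute $C_n$ on $\PP^n$.

\head{Step 1} {\em The universal polynomial.} Let $g\leq g_n$, and consider a nontrivial graph contributing to either side of (1.1). By (2.1), each plus vertex satisfies
$$
(n-1)j_v\geq2-w_n>-(n-1),
$$
so $j_v\geq0$. Since $\sum j_v=0$, all $j_v$ vanish. Then $(n-3)(g_v-1)=w_v\geq2$, so $g_v\geq g_n$. This proves (1.1) for $g<g_n$.

For $g=g_n$ there is exactly one plus vertex, and it has $w_v=w_n$. Every minus vertex has genus zero and one end. The weight of that end is at most $w_n$, so its contact order is $1$. It follows that the left side of (1.2) is a universal polynomial of weight $w_n$ in the series
$$
y_w=\sum_{A\neq0}\sum_{m\geq0}\frac{Q^A}{m!}\,
\Psi^{(\tM,E)}_{(p^!A-e,0)}\big((p^*\gamma)^m;(1,h^{w-2})\big),\qquad2\leq w\leq w_n.
$$

Now compute $x_w$, for $w\le w_n$, by cutting along $P_0$ with the point class on the plus side. By (2.1), a plus vertex of genus zero must carry an insertion. So there is exactly one plus vertex, and $w_v=w$ by Lemma 2.2. Hence $x_w$ is a universal polynomial of weight $w$ in $y_2,\ldots,y_w$.

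Take $M=\PP^n$, with hyperplane class $H$ and line class $\beta$. Products of two or more $y$'s have no $Q^\beta$ term. The two-pointed lines whose first point is $P_0$ form a copy of $\tilde\PP^n$, on which $\psi_1=ev_2^*H$. Therefore
$$
\Psi^{\PP^n}_{(\beta,0)}(\tau_{w-2}\pt,H^{n+2-w})=1.
$$
So the coefficient of $y_w$ in $x_w$ is nonzero, and we can solve for the $y$'s in terms of the $x$'s. This proves (1.2). The same example gives
$$
C_n=\Psi^{\tilde\PP^n}_{(p^!\beta,g_n)}(p^*H^{n+2-w_n})-\Psi^{\PP^n}_{(\beta,g_n)}(H^{n+2-w_n}).\eqno(4.1)
$$

\head{Step 2} {\em Localization.} Let the torus act on ${\bf C}^n\subset\PP^n$ with weights $t_1,\ldots,t_n$ at the origin $P_0$. Let $\infty_i$ be the point at infinity of the $i$-th axis. We apply virtual localization \cite{GP}, with one insertion $\alpha$ which restricts to zero at $P_0$. The marked point must then lie at infinity.

Fixed maps into the hyperplane at infinity contribute equally for $\PP^n$ and $\tilde\PP^n$. The image of any other fixed map to $\PP^n$ is an axis, say the $i$-th. In $\tilde\PP^n$ it is the proper transform of the $i$-th axis, together with the line in $E$ joining the $i$-th and $j$-th fixed points, for some $j\neq i$. As unpointed genus zero maps these curves are unobstructed, with tangent weights
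$$
\{t_l-t_i,\ t_l\}_{l\neq i}\qquad\mbox{and}\qquad
\{t_l-t_i\}_{l\neq i}\cup\{t_j\}\cup\{t_l-t_j\}_{l\neq i,j}
$$
respectively. At a fixed point with tangent weights $u_1,\ldots,u_n$, allowing a contracted component of genus $g$, weighted by $\hbar^g$, multiplies the contribution by
\begin{align*}
V(u_1,\ldots,u_n)&=1+\sum_{g\geq1}\hbar^g\int_{\Mb_{g,1}}\frac{\prod_l\Lambda(u_l)}{u_1(u_1-\psi_1)}\qquad\mbox{or}\\
W(u_1,\ldots,u_n)&=1+\sum_{g\geq1}\hbar^g\int_{\Mb_{g,2}}\frac{(u_1+u_2)\prod_l\Lambda(u_l)}{(u_1-\psi_1)(u_2-\psi_2)}.
\end{align*}
The first applies when one branch, of weight $u_1$, meets the point. The second applies when two branches, of weights $u_1,u_2$, meet it. The factor at $\infty_i$ is the same for both targets. Hence
$$
\sum_g\hbar^g\Big(\Psi^{\tilde\PP^n}_{(p^!\beta,g)}(p^*\alpha)-\Psi^{\PP^n}_{(\beta,g)}(\alpha)\Big)
=\sum_i\frac{\alpha|_{\infty_i}\,(1+O(\hbar))}{-t_i\prod_{l\neq i}t_l(t_l-t_i)}\,\Delta_i,
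\eqno(4.2)
$$
where
$$
\Delta_1=\sum_{j\neq1}\omega_j\,W(t_1,t_j-t_1,\{t_l-t_1\})\,V(t_1-t_j,t_j,\{t_l-t_j\})-V(t_1,\ldots,t_n).
\eqno(4.3)
$$
In (4.3), $l$ runs over the indices other than $1$ and $j$, and $\omega_j=\prod_lt_l/(t_l-t_j)$. The other $\Delta_i$ are obtained by symmetry.

Take for $\alpha$ the equivariant class of the point $\infty_1$. The right side of (4.2) becomes $(1+O(\hbar))\Delta_1/(t_2\cdots t_n)$. The genus $g$ term on the left is a polynomial of degree $(n-3)(g-1)-2$, which is negative for $g<g_n$. Therefore $\Delta_i=O(\hbar^{g_n})$ for all $i$. For $n=4$, comparison with (4.1) also gives
$$
[\hbar^3]\Delta_1=C_4\,t_2t_3t_4.\eqno(4.4)
$$

\head{Step 3} {\em The case $n\geq5$.} Take $\alpha=H^5$, with $H|_{P_0}=0$ and $H|_{\infty_i}=-t_i$. Specialize $t_1,\ldots,t_n$ to the $n$-th roots of unity, with $t_1=1$. By homogeneity, the $n$ terms of the $\hbar^2$ coefficient of (4.2) are equal. The first is $\frac1n[\hbar^2]\Delta_1$. So $C_n=[\hbar^2]\Delta_1$.

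Fix $j\neq1$, and put $\eta=t_j$, $\bar\eta=1/\eta$, $s=1/(\eta-1)$. Then $\omega_j=-1/(ns)$. Let $\rho$ run over the Chern roots of the Hodge bundle. The products $\prod_l\Lambda(u_l)$ in the factors $W$ and $V$ of the $j$-th term are $\epsilon^g\prod_\rho\phi(\rho)$ and $\epsilon^g\prod_\rho\phi(\bar\eta\rho)$, where
$$
\epsilon=(-1)^{n-1}n,\qquad\phi(\rho)=(1-\rho)\frac{(1+\rho)^n-1}{n\rho}.
$$
For $g\leq2$, Mumford's relation gives $\prod_\rho\phi(\rho)=1+a\lambda_1+a^2\lambda_2+b\lambda_1\lambda_2$ with
$$
a=\frac{N-2}2,\qquad b=\frac{N(N^2-5N+10)}{24}.
$$
Write $V_g,W_g$ for the coefficients of $\hbar^g$ in these two factors. By Section 2.4,
\begin{align*}
24V_1&=\epsilon s^2(a\bar\eta-s),\\
24W_1&=\epsilon(1+s)\big(1+s+s^2+a(1+s)\big),\\
5760V_2&=n^2s^2(5s^4-12as^3\bar\eta+7a^2s^2\bar\eta^2-2bs\bar\eta^3),\\
5760W_2&=n^2(1+s)(T_0+aT_1+a^2T_2+bT_3).
\end{align*}
Using $s\bar\eta=s-\bar\eta$, we find
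$$
5760\,\omega_j(V_2+V_1W_1+W_2)=-n(G_0+aG_1+a^2G_2+bG_3),
$$
where the $G_i$ and their sums over all $\eta\neq1$ are
$$
\begin{array}{l|l}
G_0=5/s+20+44s+48s^2+24s^3&-N^2+3N-5\\
G_1=12/s+48+98s+74s^2+50s^3-12\bar\eta&N(N-10)/12\\
G_2=7/s+28+63s+24s^2+24s^3-21\bar\eta-7\bar\eta^2&N^2-17N/2+21\\
G_3=2/s+8+14s-6\bar\eta-4\bar\eta^2-2\bar\eta^3&10-N
\end{array}
$$
Here we used $\sum1/s=-n$, $\sum\bar\eta^i=-1$ for $1\leq i\leq3$, and
$$
\sum s=-\frac N2,\qquad\sum s^2=-\frac{N(N-4)}{12},\qquad\sum s^3=\frac{N(N-2)}8.
$$
Finally $\prod_l\Lambda(t_l)=1$ on $\Mb_{2,1}$, so $[\hbar^2]V(t_1,\ldots,t_n)=5/5760$. Adding up,
\begin{align*}
-138240\,C_n&=(N+1)(5N^4-59N^3+258N^2-516N+384)+120\\
&=(N-3)(5N^4-39N^3+82N^2-12N-168).
\end{align*}
The quartic factor is $-120$ at $N=4$. At $N=5+k$ it is $5k^4+61k^3+247k^2+383k+72$, which is positive for $k\geq0$. So $C_n\neq0$. For example $C_5=1/1152$ and $C_6=-1/960$.

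\head{Step 4} {\em The case $n=4$.} In (4.4) put $(t_1,t_2,t_3)=(1,1+u,1-u)$. We differentiate in $t_4$ at $t_4=0$, and then let $u\to0$. The right side gives $C_4$.

The factor $\omega_2$ vanishes at $t_4=0$, with derivative $(1-u)/(2u(1+u))$. The tables show that $\int_{\Mb_{g,1}}\Lambda(1)\Lambda(2)/(1-\psi_1)=(-1/24)^g/g!$ for $g=1,2,3$. Together with Mumford's relation and (2.2), this gives
\begin{align*}
W(1,u,-u,-1)&=e^{\hbar(1+u^3)/(24u)}\sum_{k\geq0}\frac{k!}{(2k+1)!}\Big(\frac{\hbar(1+u)}2\Big)^k,\\
V(-u,1+u,-2u,-1-u)&=e^{-\hbar(1+u)^2/(24u)}+O(\hbar^4).
\end{align*}
The coefficient of $\hbar^3$ in their product is $(1+u)^3(35u^3+84u-16)/2903040$. The term $j=3$ is obtained by changing the sign of $u$. So the terms $j=2,3$ together contribute
$$
\frac{d}{du}\Big|_{u=0}\frac{(1-u)(1+u)^2(35u^3+84u-16)}{2903040}=\frac{68}{2903040}.
$$

The remaining terms of (4.3) are regular at $u=0$, so we set $u=0$ in them. Then $\omega_4=(1-t_4)^{-2}$, and $W(1,t_4-1,0,0)=1$ because $\lambda_g^2=0$. Put $f(t)=[\hbar^3]V(1,1,1,t)$. Since $[\hbar^3]V$ is homogeneous of degree $3$, the remaining terms equal
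$$
(1-t_4)f\Big(\frac{t_4}{1-t_4}\Big)-f(t_4).
$$
Their derivative at $t_4=0$ is
$$
-f(0)=\int_{\Mb_{3,1}}\frac{\lambda_3(1-3\lambda_1+9\lambda_2-8\lambda_1\lambda_2)}{1-\psi_1}=-\frac1{2903040}.
$$
Hence $C_4=67/2903040$. \done

\section{Blow-up of a uniruled manifold}

In this section $M$ is uniruled and $H$ is very ample. Degrees are taken with respect to $H$. For $w\geq2$, let $d(w)$ be the least total degree of a finite collection of free curves, repetitions allowed, whose total Chern number is at least $w$. The function $d(w)$ is nondecreasing and subadditive, and it tends to infinity.

\head{Lemma 5.1} Suppose that $c_1(A)=w\geq2$ and $0<H\cdot A\leq d(w)$. Put $N_A=\Psi^M_{(A,0)}(\tau_{w-2}\pt)$.
\begin{enumerate}
\item[(i)] If $A$ is the class of a free curve, then $N_A>0$. Otherwise $N_A=0$.
\item[(ii)] If $w$ is prime, then $w$ does not divide the denominator of $N_A$.
\end{enumerate}

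\head{Proof} Put $d=H\cdot A$. Let $\Sigma\subset M$ be a proper closed subset containing all non-free rational curves of degree at most $d$, and choose a general $P_0\notin\Sigma$. Let $\Mb$ be the fiber over $P_0$ of the evaluation map on $\Mb_{0,1}(M,A)$. It has a virtual class of dimension $w-2$, and $N_A$ is the integral of $\psi^{w-2}$ over this class. Let $U\subset\Mb$ be the open locus of maps with irreducible domain. These maps are free. So $U$ is smooth of dimension $w-2$, and the virtual class restricts to $[U]$. Moreover $U$ is nonempty exactly when $A$ is the class of a free curve.

Embed $M$ in $\PP^r$ by $H$, with $P_0=[1:0:\cdots:0]$. Consider the tuples of polynomials $(f_0,\ldots,f_r)$ in $z$ such that $f_0$ is monic of degree $d$ with no $z^{d-1}$ term, and $\deg f_i<d$ for $i>0$. Remove $(z^d,0,\ldots,0)$ and divide by the rescalings of $z$. The result is a weighted projective stack ${\mathcal W}$. There is a contraction morphism
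$$
\Pi:\Mb\longrightarrow{\mathcal W},\qquad\Pi^*c_1({\mathcal O}(1))=\psi;
$$
see \cite{MM}, or \cite{T} with stability parameter just above $1/d$. It keeps the component $C_0$ carrying the marked point, which is placed at $z=\infty$. It replaces each branch attached to $C_0$ by a common zero of the $f_i$, whose multiplicity is the degree of the branch. On $U$ it is an immersion.

Every map in $\Mb$ has the following property:
$$
\mbox{its free components have total Chern number at most $w$.}\eqno(5.1)
$$
Indeed, if all nonconstant components are free, the total is $w$. If not, the free ones have total degree less than $d(w)$, and the total is less than $w$.

We claim that $\dim\Pi(\Mb\setminus U)<w-2$. There are finitely many discrete types of maps $f\notin U$, and they fall into two cases.

Suppose that $f|_{C_0}$ is constant, with $b\geq2$ branches. Each branch contains a nonconstant component through $P_0$, and this component is free. So $2b\leq w$ by (5.1). The image $\Pi(f)$ depends on $b-2<w-2$ parameters.

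Suppose that $f|_{C_0}$ is nonconstant. Then it is free, say with Chern number $w'$, and it depends on $w'-2$ parameters. Its degree is less than $d(w)$, so $w'<w$. The set $C_0\cap f^{-1}(\Sigma)$ is finite. If $b$ branches are attached outside this set, then $\Pi(f)$ depends on at most $w'-2+b$ parameters. Each of these $b$ branches contains a free component, so $w'+2b\leq w$. Thus $w'+b<w$, whether or not $b=0$. The claim follows.

The class $[\Mb]^{vir}-[\overline U]$ is supported on $\Mb\setminus U$, so $\Pi_*$ kills it. Hence $N_A$ is the degree of the $(w-2)$-dimensional closed substack $\Pi(\overline U)$ with respect to ${\mathcal O}(1)$. This proves (i).

Now let $w$ be prime, and suppose that the stabilizer of some point $\Pi(f)$ has order divisible by $w$. Then a rotation of $C_0$ of order $w$ preserves $f|_{C_0}$ and the set of attaching points. If $f|_{C_0}$ is nonconstant, it is a $w$-fold cover of a free curve and has Chern number at least $2w$. If it is constant, some attaching point differs from $z=0$, so there are at least $w$ branches. Both conclusions contradict (5.1).

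So the least common multiple $k$ of the orders of the stabilizers on $\Pi(\overline U)$ is prime to $w$. The bundle ${\mathcal O}(k)$ descends to the coarse space of $\Pi(\overline U)$, and the generic stabilizers have order dividing $k$. Hence $k^{w-1}N_A$ is an integer. This proves (ii). \done

Let $\KK=\QQ((Q))$, and specialize $Q^A$ to $Q^{H\cdot A}$. Write $\langle\cdots\rangle=\sum_{A\neq0}Q^{H\cdot A}\Psi^M_{(A,0)}(\cdots)$. The {\em quantum period} of $M$ is
$$
\Phi(\zeta)=1+\sum_{w\geq2}\Phi_w\zeta^w,\qquad\Phi_w=\langle\tau_{w-2}\pt\rangle.
$$

\head{Lemma 5.2} The series $\Phi$ is not of the form $e^{\kappa\zeta}r(\zeta)$ with $\kappa\in\KK$ and $r\in\KK[\zeta]$.

\head{Proof} By Lemma 5.1, ${\rm ord}_Q\Phi_w\geq d(w)$ for all $w$. If $d(w)<d(w+1)$, a collection realizing $d(w)$ has total Chern number exactly $w$, and its total class is that of one free curve by Section 2.3. Lemma 5.1 then gives ${\rm ord}_Q\Phi_w=d(w)$. This happens for infinitely many $w$.

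Suppose that $\Phi=e^{\kappa\zeta}\sum_jr_j\zeta^j$, with a finite sum. Then $r_0=1$. Also $\kappa\neq0$, since $\Phi$ is not a polynomial. Let $\kappa_0Q^\theta$ be the leading term of $\kappa$. We have
\begin{align*}
w!\,\Phi_w&=\kappa^w\sum_jr_j\kappa^{-j}\,w(w-1)\cdots(w-j+1)\\
&=\kappa_0^w\,\pi(w)\,Q^{\theta w-\sigma}+\mbox{higher powers of }Q,
\end{align*}
where $-\sigma=\min_j{\rm ord}_Q(r_j\kappa^{-j})\leq0$ and $\pi$ is a nonzero polynomial over $\QQ$. Thus ${\rm ord}_Q\Phi_w=\theta w-\sigma$ for large $w$.

By subadditivity, $d(w)/w$ converges to its infimum. By the first paragraph the limit is $\theta$. Hence $\theta w\leq d(w)\leq\theta w-\sigma$ for large $w$. It follows that $\sigma=0$, so that $\pi(0)=1$, and that $d(w)=\theta w$ for large $w$. The coefficient of $Q^{d(w)}$ in $\Phi_w$ is therefore
$$
\frac{\kappa_0^w\,\pi(w)}{w!}.
$$
If $w$ is a large prime, then $\kappa_0$ is a $w$-adic unit and $\pi(w)\equiv1\pmod w$. So $w$ divides the denominator of this coefficient, which contradicts Lemma 5.1(ii). \done

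\head{Proof of Theorem 1.1} Theorem 1.2 shows that (a) implies (b), and (b) clearly implies (c). Suppose that (c) holds and that $M$ is uniruled. The part of (1.2) which is linear in $\gamma$ gives
$$
\sum_{k=0}^{w_n-2}b_k\,\langle\tau_k\pt,\tau_d\alpha\rangle=0
\qquad(d\geq0,\ \alpha\in H^{>0}(M)).
\eqno(5.2)
$$
Here $b_k\in\KK$ is the value of $\partial{\mathcal P}_n/\partial x_{k+2}$ at $\gamma=0$. In particular $b_{w_n-2}=C_n\neq0$.

We work on the even cohomology, with the Poincar\'e pairing $(\ ,\ )$. Define $S(z)$ by $(S(z)a,b)=(a,b)+\sum_k\langle\tau_ka,b\rangle z^{-k-1}$. It satisfies the standard identity \cite{Gi}
$$
(S(z)a,S(u)b)-(a,b)=(z+u)\sum_{k,d}\langle\tau_ka,\tau_db\rangle z^{-k-1}u^{-d-1}.
\eqno(5.3)
$$
Put $J(z)=S(z)\pt=\sum_{j\geq0}J_jz^{-j}$. Let $\alpha$ have positive even degree, so that $(\pt,\alpha)=0$. Comparing powers of $z$ in (5.3) gives
$$
\sum_d\langle\tau_k\pt,\tau_d\alpha\rangle u^{-d-1}=\sum_{j=0}^k(-u)^{k-j}(J_j,S(u)\alpha).
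$$
Hence (5.2) says that the polynomial vector
$$
v(z)=\sum_kb_k\sum_{j=0}^kz^{k-j}J_j
$$
is orthogonal to all $S(-z)\alpha$. It is nonzero, since its leading coefficient is $C_n\pt$. Setting $u=-z$ in (5.3) shows that $J(z)$ is also orthogonal to all $S(-z)\alpha$. As $S(-z)$ is invertible, these vectors span a hyperplane over $\KK((z^{-1}))$. So $J$ is proportional to $v$.

Put $\zeta=1/z$. We can now write $J=f(\zeta)v_0(\zeta)$, where the entries of $v_0$ are polynomials in $\KK[\zeta]$ without common factor. Then $f\in\KK[[\zeta]]$, and $f(0)\neq0$ because $J_0=\pt$.

Let $*$ be the small quantum product, and let $\Theta$ act on $H^{2i}(M)$ as multiplication by $n-i$. For $j\geq1$ and $\alpha\in H^{2i}(M)$, only classes with $c_1(A)=j+i$ contribute to $(J_j,\alpha)$. The divisor equation and the topological recursion relation give
$$
(j+i)(J_j,\alpha)=\langle\tau_{j-1}\pt,\alpha,c_1\rangle=(J_{j-1},c_1*\alpha).
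$$
In other words, $\zeta\,dJ/d\zeta=\zeta\,c_1*J-\Theta J$. Therefore
$$
\frac{\zeta f'}{f}\,v_0=\zeta\,c_1*v_0-\Theta v_0-\zeta v_0'.
$$
The entries of $v_0$ have no common factor, so $\zeta f'/f$ is a polynomial. By comparing degrees, it has degree at most one. It vanishes at $\zeta=0$. Thus $f=f(0)e^{\kappa\zeta}$ for some $\kappa\in\KK$. By the string equation,
$$
\Phi=(J,1)=e^{\kappa\zeta}f(0)\,(v_0,1).
$$
This contradicts Lemma 5.2. Hence (c) implies (a). \done

\head{Proof of Theorem 1.4} Put $d=H\cdot A=d(2)$. A nonconstant genus zero stable map of degree at most $d$ through a general point has a free component. So every $x_w$ is supported in degrees at least $d$, and only the linear term of ${\mathcal P}_n$ contributes to $Q^A$ in (1.2). Since $c_1(A)\geq w_n$, we have $j\geq1$, and
$$
\Psi^{\tM}_{(p^!A,g_n)}(p^*H^j)-\Psi^M_{(A,g_n)}(H^j)=C_n\,\Psi^M_{(A,0)}(\tau_{w_n-2}\pt,H^j).
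$$

In the notation of Lemma 5.1, minimality gives $\Mb=U$. The last invariant is thus an integral over the universal $\PP^1$-bundle on $U$. On this bundle $ev_2^*H=d\,\psi_1$, because both classes have degree $d$ on the fibers and vanish on the marked section. The invariant therefore equals $d^{\,j}\Psi^M_{(A,0)}(\tau_{c_1(A)-1}\pt,1)=d^{\,j}N_A$, which is positive by Lemma 5.1.

For $n=4,5$, every free curve has $c_1\geq2\geq n-3$. The last assertion follows from this and Theorem 1.2. \done

\head{Remark 5.3} Let $n\geq6$ be even, and let $M$ be the product of $\PP^1$ with an abelian variety. The series $x_w$ of $M$ are those of $\PP^1$, with the insertions restricted to a fiber. If $\gamma$ is primary, they vanish for odd $w$ by dimension. Since $w_n=n-3$ is odd, (1.2) shows that this uniruled manifold satisfies the primary formula in genus two. So Theorem 1.1(c) needs its descendant.

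\end{document}
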